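\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}_\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Parisian ruin via exponential moments]{Parisian Ruin of Self-similar Gaussian Risk Processes via Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We give a short proof of the theorem of D\c{e}bicki, Hashorva and Ji on the exact asymptotics of the Parisian ruin probability for self-similar Gaussian risk processes. A change of measure yields the exponential moments of the Parisian functional, and the Gaussian isoperimetric inequality converts them into its tail. The proof needs no Pickands lemma, no double sum and no prior result on classical ruin.

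\section{Introduction}

Let $\{X_H(t),t\ge0\}$ be a centered Gaussian process with continuous paths, self-similar with index $H\in(0,1)$ and normalized by $\Var(X_H(t))=t^{2H}$. Given $c>0$ and $\beta>H$, an insurer with initial reserve $u>0$ has surplus
\[
R_u(t)=u+ct^\beta-X_H(t),\qquad t\ge0.
\]
{\it Classical ruin} takes place at time $\tau_u=\inf\{t\ge0:R_u(t)<0\}$. {\it Parisian ruin} requires the deficit to last for a deterministic period $T_u>0$, and takes place at time
\[
\tau_u^*=\inf\{t\ge T_u:t-\kappa_{t,u}\ge T_u\},\qquad \kappa_{t,u}=\sup\{s\in[0,t]:R_u(s)\ge0\}.
\]

H\"usler and Piterbarg \cite{HP99} found the asymptotics of $\pk{\tau_u<\infty}$ as $u\to\infty$. The main result of D\c{e}bicki, Hashorva and Ji \cite[Theorem 3.1]{DHJ} identifies the limit of $\pk{\tau^*_u<\infty}/\pk{\tau_u<\infty}$. Its proof follows the double-sum method of \cite{Pit96}. It combines a Pickands lemma for sup-inf functionals, Bonferroni's inequality, bounds for joint exceedances on pairs of blocks, and a second Bonferroni argument for the positivity of the constant. The localization and the asymptotics of the denominator are taken from \cite{HP99}. The method has since been made uniform and much more general, see \cite{DHL,Nov26,INS26}, but it retains this structure. For the supremum, other approaches are found in, e.g., \cite{Berman,AC10,Yakir}.

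In this contribution we prove the theorem of \cite{DHJ}, under its original assumptions, in two steps. First we compute the exponential moments of the Parisian functional. The constant in \cite{DHJ} is itself defined through an exponential moment, so the same computation shows that it exists and is positive and finite. Then a Tauberian lemma gives the tail. Classical ruin is simply the case of a zero delay.

Both steps have predecessors. The change of measure is that of Siegmund, Yakir and their coauthors \cite{SYZ,Yakir}, in the form used by Dieker and Yakir \cite{DY} to write the Pickands constant as the mean of a ratio; see also \cite{DEH,Has22} for representations of this kind. Applied directly to probabilities, that method calls for a conditional local limit theorem, which we avoid by applying it to exponential moments. The idea of recovering the exact tail of a Gaussian supremum from its Laplace transform is due to Lifshits \cite{Lif94}. His theorem does not cover the Parisian functional, which is not convex and varies with the level. We observe that isoperimetry supplies the required Tauberian condition for any family of Lipschitz functionals.

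Outline of the paper: Section 2 fixes the notation and lists the standard facts we use. The theorem is stated in Section 3 and deduced in Section 4 from two auxiliary results, which are proved in the Appendix.

\section{Notation}

We write $\sim$ for asymptotic equivalence and $\|\cdot\|$ for the supremum norm. The standard normal density and survival function are $\varphi$ and $\Psi$. The letter $C$ stands for positive constants that may change from line to line.

As in \cite{HP99,DHJ}, put
\[
Z(t)=\frac{X_H(t)}{1+ct^\beta},\qquad \sigma_Z(t)=\sqrt{\Var(Z(t))}=\frac{t^H}{1+ct^\beta}.
\]
The function $\sigma_Z$ is smooth on $(0,\infty)$, vanishes at infinity, and has a unique maximum point $t_0=(H/(c(\beta-H)))^{1/\beta}$. By Taylor's formula, as $t\to t_0$,
\begin{equation}\label{var}
\sigma_Z^2(t)=A^2-A^3B(t-t_0)^2(1+o(1)),\qquad A=\frac{\beta-H}{\beta}t_0^H,\quad B=H\beta t_0^{-H-2}.
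\end{equation}
We assume that $\overline X_H(t)=X_H(t)/t^H$ is {\it locally stationary} at $t_0$:
\begin{equation}\label{loc}
\lim_{s,t\to t_0,\ s\ne t}\frac{\E(\overline X_H(s)-\overline X_H(t))^2}{K^2(|s-t|)}=Q>0,
\end{equation}
where $K>0$ is regularly varying at $0$ with index $\alpha/2\in(0,1)$. With $K^{\leftarrow}$ an asymptotic inverse of $K$, set
\[
v=u^{1-H/\beta},\qquad q=K^{\leftarrow}(1/v),\qquad D_0=2^{-1/\alpha}A^{-2/\alpha}Q^{1/\alpha}.
\]
Thus $K(q)\sim1/v$, and $q$ is regularly varying in $v$ with index $-2/\alpha<-1$.

For a continuous function $f$ on an interval $I$ and $0\le\lambda<|I|$, the {\it Parisian functional} is
\[
M_\lambda(f;I)=\sup_{t:\,[t,t+\lambda]\subset I}\ \inf_{s\in[t,t+\lambda]}f(s).
\]
It is $1$-Lipschitz in $f$, and $M_\lambda(af+b;I)=aM_\lambda(f;I)+b$ for $a>0$, $b\in\R$. For compact $I$ it is jointly continuous in $(\lambda,f)$, since $f$ is uniformly continuous. If $J\subset I$ is an interval longer than $\lambda$, each window either lies in $J$ or meets $I\setminus J$. Hence
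\begin{equation}\label{cut}
0\le e^{M_\lambda(f;I)}-e^{M_\lambda(f;J)}\le\sup_{s\in I\setminus J}e^{f(s)}.
\end{equation}

Let $\{B_\alpha(t),t\in\R\}$ be a standard fractional Brownian motion with Hurst index $\alpha/2$, and let $W(t)=\sqrt2B_\alpha(t)-|t|^\alpha$. The generalized and the classical Pickands constants are
\begin{equation}\label{F}
\F_\alpha(\lambda)=\lim_{S\to\infty}\frac1S\,\E e^{M_\lambda(W;[0,S+\lambda])},\qquad \Ha=\F_\alpha(0).
\end{equation}
The existence of this limit will be part of the theorem.

We use three textbook facts on Gaussian processes. In the first two, $\xi$ is a continuous Gaussian process on a compact metric space with $\Var(\xi(t))\le\sigma^2$ for all $t$, and $F$ is a functional that is $1$-Lipschitz for $\|\cdot\|$.

\smallskip
{\bf G1} (Isoperimetry \cite{Bor75,ST78,Led96}). If $\pk{F(\xi)>y}\le\Psi(z)$, then $\pk{F(\xi)>y+\sigma h}\le\Psi(z+h)$ for all $h\ge0$.

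{\bf G2} (Concentration \cite{Led96}). $F(\xi)$ is integrable and $\E e^{F(\xi)}\le\exp(\E F(\xi)+\sigma^2/2)$.

{\bf G3} (Kolmogorov's criterion \cite[Chapters I and XIII]{RY}). Let $\xi$ be a centered continuous Gaussian process on an interval of length at most $L$, with $\Var(\xi(s)-\xi(t))\le C|s-t|^{2a}$ for $|s-t|\le1$, where $a>0$. Then $\E\sup_{s,t}|\xi(s)-\xi(t)|$ is bounded in terms of $C,a,L$ only. For fixed $C,a,R$, such processes on $[-R,R]$ with $\xi(0)=0$ form a tight family in $C[-R,R]$.

\smallskip
We also need the uniform convergence theorem and Potter's bound \cite[Theorems 1.5.2 and 1.5.6]{BGT}. They give, for every $R>0$ and all sufficiently small $y>0$, respectively,
\begin{equation}\label{rv}
\lim_{y\downarrow0}\sup_{0<h\le R}\Bigl|\frac{K(yh)}{K(y)}-h^{\alpha/2}\Bigr|=0,\qquad
\frac{K(x)}{K(y)}\le2\Bigl(\frac xy\Bigr)^{\alpha/4}\quad(0<x\le y).
\end{equation}

\section{Asymptotics of the Parisian ruin probability}

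The following statement contains \cite[Theorem 3.1]{DHJ}, together with the classical ruin asymptotics of \cite{HP99} for this model.

\begin{theo}\label{main}
For every $\lambda\ge0$ the limit \eqref{F} exists and belongs to $(0,\infty)$. Suppose that \eqref{loc} holds and that
\begin{equation}\label{Tu}
\lim_{u\to\infty}\frac{T_uu^{-1/\beta}}{K^{\leftarrow}(u^{H/\beta-1})}=T\in[0,\infty).
\end{equation}
Then, as $u\to\infty$,
\begin{equation}\label{exact}
\pk{\tau_u^*<\infty}\sim\F_\alpha(D_0T)\,\frac{D_0A^{3/2}}{B^{1/2}v^2q}\exp\Bigl(-\frac{v^2}{2A^2}\Bigr),
\end{equation}
and the same holds for $\pk{\tau_u<\infty}$ with $\Ha$ in place of $\F_\alpha(D_0T)$. In particular,
\[
\pk{\tau_u^*<\infty}=\frac{\F_\alpha(D_0T)}{\Ha}\,\pk{\tau_u<\infty}(1+o(1)).
\]
\end{theo}

\begin{remark}
The proof shows that $\F_\alpha(\lambda)$ equals
\begin{equation}\label{G}
\G(\lambda):=\E\left(\frac{e^{M_\lambda(W;\R)}}{\sum_{j\in\Z}e^{W(j)}}\right).
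\end{equation}
For $\lambda=0$ this is the formula of \cite[Proposition 2]{DY} with unit mesh.
\end{remark}

\section{Proofs}

We begin by stating the two auxiliary results. The first evaluates exponential moments. Consider continuous Gaussian processes $\{\xi_v(t),t\in I_v\}$, not necessarily centered, on compact intervals with $|I_v|\to\infty$ as $v\to\infty$. Put
\[
d_v(s,t)=\sqrt{\Var(\xi_v(s)-\xi_v(t))},\qquad w_v(t)=\ln\E e^{\xi_v(t)},
\]
and impose the following conditions, in which $s,t\in I_v$ and $v$ is large.

\smallskip
{\bf C1}. For each $R>0$, $d_v^2(s,t)-2|s-t|^\alpha\to0$ uniformly over $|s-t|\le R$.

{\bf C2}. For some $a,C>0$, we have $d_v(s,t)\le C|s-t|^a$ if $|s-t|\le1$, and $d_v(s,t)\ge|s-t|^a/C$ if $|s-t|\ge1$.

{\bf C3}. $|w_v(s)-w_v(t)|\le\ve_vd_v(s,t)$, where $\ve_v\to0$.

\begin{theo}\label{mom}
For every $\lambda\ge0$ the constant $\G(\lambda)$ in \eqref{G} belongs to $(0,\infty)$. If {\bf C1}--{\bf C3} hold and $0\le\lambda_v\to\lambda$, then
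\[
\E e^{M_{\lambda_v}(\xi_v;I_v)}\sim\G(\lambda)\sum_{k\in I_v\cap\Z}e^{w_v(k)},\qquad v\to\infty.
\]
\end{theo}

The second result passes from exponential moments to tails.

\begin{lem}\label{taub}
Let $\xi$ be a continuous Gaussian process on a compact metric space with variance at most $A^2$. Let $M_v=F_v(\xi)$, where the functionals $F_v$ are $1$-Lipschitz and $F_v(0)=0$. Suppose that a positive function $\ell$ satisfies, for each fixed $x\in\R$,
\begin{equation}\label{hyp}
\E e^{\theta M_v}\sim\ell(v)e^{A^2\theta^2/2},\qquad \theta=v/A^2+x,\quad v\to\infty.
\end{equation}
Then $\pk{M_v>v}\sim\ell(v)\Psi(v/A)$.
\end{lem}

{\bf Proof of Theorem \ref{main}:} Apply Theorem \ref{mom} to $W$ on $[0,S+\lambda]$, with $S\to\infty$. Here $d^2(s,t)=2|s-t|^\alpha$ and $w\equiv0$, so the limit \eqref{F} exists and $\F_\alpha(\lambda)=\G(\lambda)\in(0,\infty)$.

\smallskip
{\it Step 1: Reduction to $Z$.} By continuity, $\tau_u^*<\infty$ if and only if $R_u<0$ on some closed interval of length $T_u$. Rescaling time by $u^{1/\beta}$ gives
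\[
\pk{\tau_u^*<\infty}=\pk{M_v>v},\qquad M_v=M_{S_v}(Z;[0,\infty)),\quad S_v=T_uu^{-1/\beta}.
\]
Classical ruin corresponds to $S_v=0$. We treat both cases together, using only that $S_v\ge0$ and $S_v/q\to T$. Self-similarity also gives
\[
\E\sup_{t\in[2^k,2^{k+1}]}|Z(t)|\le c^{-1}2^{H}2^{-k(\beta-H)}\,\E\sup_{t\in[0,1]}|X_H(t)|,\qquad k\ge0.
\]
The right side is summable. Hence $Z(t)\to0$ a.s.\ as $t\to\infty$, so $Z$ is a continuous Gaussian process on the compact space $[0,\infty]$, and $\E\|Z\|<\infty$.

It remains to verify \eqref{hyp}. Fix $x\in\R$ and set
\[
\theta=\frac v{A^2}+x,\qquad p=\frac q{D_0},\qquad J=\Bigl[t_0-\frac{\ln v}v,\,t_0+\frac{\ln v}v\Bigr].
\]
Note that $vp\to0$, that $1/p\le v^C$ for large $v$, and that $\theta^2A^2QK^2(p)\to QA^{-2}D_0^{-\alpha}=2$.

\smallskip
{\it Step 2: The interval $J$.} Fix $b\in(\alpha/2,1)$, so that $K(h)\ge h^b$ for small $h$. Since $\sigma_Z$ is smooth, \eqref{loc} yields, as $s,t\to t_0$,
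\begin{equation}\label{incr}
\begin{aligned}
\Var(Z(s)-Z(t))&=(\sigma_Z(s)-\sigma_Z(t))^2+\sigma_Z(s)\sigma_Z(t)\,\E(\overline X_H(s)-\overline X_H(t))^2\\
&\sim A^2QK^2(|s-t|).
\end{aligned}
\end{equation}
Let $\xi_v(t)=\theta Z(t_0+pt)$ on $I_v=\{t:|t|\le\ln v/(vp)\}$. By \eqref{incr}, uniformly over $s\ne t$ in $I_v$,
\[
d_v^2(s,t)\sim2K^2(p|s-t|)/K^2(p).
\]
Thus {\bf C1} and {\bf C2} follow from \eqref{rv}. Next, $w_v(t)=\theta^2\sigma_Z^2(t_0+pt)/2$, and $|(\sigma_Z^2)'|\le C\ln v/v$ on $J$. Writing $h=p|s-t|\le2\ln v/v$, we get
\[
\frac{|w_v(s)-w_v(t)|}{d_v(s,t)}\le C\,\frac{vh\ln v}{vK(h)}\le C\Bigl(\frac{\ln v}v\Bigr)^{1-b}\ln v\to0,
\]
which is {\bf C3}. By \eqref{var}, uniformly over $k\in I_v$,
\[
w_v(k)=\frac{A^2\theta^2}2-\frac B{2A}(vpk)^2(1+o(1)).
\]
So $\sum_ke^{w_v(k)}$ is evaluated as a Riemann sum with mesh $vp$. Theorem \ref{mom}, with $\lambda_v=S_v/p\to D_0T$, now gives
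\begin{equation}\label{central}
\E e^{\theta M_{S_v}(Z;J)}\sim\ell(v)e^{A^2\theta^2/2},\qquad \ell(v):=\frac{\F_\alpha(D_0T)}{vp}\sqrt{\frac{2\pi A}B}\to\infty.
\end{equation}

{\it Step 3: The complement of $J$.} By \eqref{var} and \eqref{incr}, for a small fixed $\delta>0$ and $s,t\in[t_0-\delta,t_0+\delta]$,
\[
\sigma_Z^2(t)\le A^2-(t-t_0)^2/C,\qquad \Var(Z(s)-Z(t))\le CK^2(|s-t|).
\]
Split $\{t:\ln v/v\le|t-t_0|\le\delta\}$ into at most $C/p$ intervals of length at most $p$. On each of them $\E\sup\theta Z\le C$, by \eqref{rv} and {\bf G3} after rescaling time by $p$. For $|t-t_0|\ge\delta$ we have $\sigma_Z(t)\le A_\delta$ with some $A_\delta<A$. Applying {\bf G2} to each piece, we obtain
\[
\E\sup_{t\notin J}e^{\theta Z(t)}\le\frac Cp\,e^{A^2\theta^2/2-(\ln v)^2/C}+e^{\theta\E\|Z\|+A_\delta^2\theta^2/2}=o\bigl(e^{A^2\theta^2/2}\bigr).
\]
Together with \eqref{cut} and \eqref{central}, this proves \eqref{hyp}. Lemma \ref{taub} yields $\pk{M_v>v}\sim\ell(v)\Psi(v/A)$, which is \eqref{exact}. Taking $S_v=0$ gives the claim for $\tau_u$. \QED

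\section{Appendix}

{\bf Proof of Lemma \ref{taub}:} Dividing $\xi$, $M_v$ and $v$ by $A$, we may assume that $A=1$. Define
\[
g_v(y)=\frac{v\,e^{v^2/2+vy}}{\ell(v)}\,\pk{M_v>v+y},\qquad y\in\R.
\]
For $\theta>0$ we have $\int_\R e^{\theta z}\pk{M_v>z}dz=\theta^{-1}\E e^{\theta M_v}$. With $\theta=v+x$, assumption \eqref{hyp} therefore gives
\[
\int_\R e^{xy}g_v(y)\,dy=\frac v\theta\,\frac{e^{v^2/2-\theta v}}{\ell(v)}\,\E e^{\theta M_v}\to e^{x^2/2},\qquad x\in\R.
\]
By the continuity theorem for moment generating functions \cite{Cur42}, the measures $g_v(y)dy$ converge weakly to $\varphi(y)dy$. The lemma asserts that $g_v(0)\to\varphi(0)$, and we deduce this from a monotonicity property.

Let $m$ be a median of $\|\xi\|$, so that $\pk{M_v>m}\le\Psi(0)$. Take $v>m+1$ and $-1\le y<y+h\le1$. If $\pk{M_v>v+y}>0$, write this probability as $\Psi(z)$. Then {\bf G1} gives $z\ge v+y-m\ge v-(m+1)$. Using {\bf G1} once more,
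\[
\pk{M_v>v+y+h}\le\Psi(z+h)\le e^{-zh}\Psi(z)\le e^{-vh+(m+1)h}\,\pk{M_v>v+y}.
\]
Hence $e^{-(m+1)y}g_v(y)$ is non-increasing on $[-1,1]$. For $0<\ve<1$ it follows that
\[
\frac1\ve\int_0^\ve e^{-(m+1)y}g_v(y)\,dy\le g_v(0)\le\frac1\ve\int_{-\ve}^0e^{-(m+1)y}g_v(y)\,dy.
\]
Letting $v\to\infty$ and then $\ve\to0$ gives $g_v(0)\to\varphi(0)$. \QED

{\bf Proof of Theorem \ref{mom}:} Throughout, $v$ is large and constants do not depend on $v,k,j,R$.

\smallskip
{\it Step 1: Change of measure.} For a continuous function $f$ on an interval $I$, put
\[
\rho(f)=\frac{e^{M_{\lambda_v}(f;I)}}{\sum_{j\in I\cap\Z}e^{f(j)}}.
\]
This ratio is unchanged when a constant is added to $f$ or time is shifted by an integer. For $k\in I_v\cap\Z$, let $Y_{v,k}$ have the law of $\{\xi_v(k+s)-\xi_v(k),\ s\in I_v-k\}$ under the probability measure $e^{\xi_v(k)-w_v(k)}d\mathbb P$. Then
\begin{equation}\label{id}
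\E e^{M_{\lambda_v}(\xi_v;I_v)}=\sum_{k\in I_v\cap\Z}\E\bigl(e^{\xi_v(k)}\rho(\xi_v)\bigr)=\sum_{k\in I_v\cap\Z}e^{w_v(k)}\,\E\rho(Y_{v,k}).
\end{equation}
Exponential tilting keeps a process Gaussian and preserves its covariance. So $Y=Y_{v,k}$ is Gaussian, $Y(0)=0$, and $\E e^{Y(s)}=e^{w_v(k+s)-w_v(k)}$. Consequently,
\begin{equation}\label{law}
\begin{aligned}
\Var(Y(s)-Y(t))&=d_v^2(k+s,k+t),\\
\E Y(s)&=w_v(k+s)-w_v(k)-\tfrac12d_v^2(k,k+s).
\end{aligned}
\end{equation}
Steps 2 and 3 use only \eqref{law}, {\bf C2} and {\bf C3}. They therefore apply equally to $Y=W$ on $\R$, with $\lambda$ in place of $\lambda_v$ in the definition of $\rho$.

\smallskip
{\it Step 2: An estimate on one block.} Below, $s$ and the integer $j$ range over the domain of $Y$. Put
\[
\zeta_j=\sup_{|s-j|\le1}\exp\bigl(Y(s)-\tfrac34Y(j)\bigr),\qquad d=d_v(k,k+j).
\]
For $|s-j|\le1$, {\bf C2} and the triangle inequality give $|d_v(k,k+s)-d|\le C$. Hence $|\E Y(s)+d^2/2|\le C(1+d)$, by \eqref{law} and {\bf C3}. Consider the process
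\[
Y(s)-\tfrac34Y(j)=(Y(s)-Y(j))+\tfrac14Y(j),\qquad |s-j|\le1.
\]
Its standard deviation is at most $C+d/4$. Its mean is at most $-d^2/8+C(1+d)$, and by {\bf G3} its expected supremum obeys a bound of the same form. Now {\bf G2} and the lower bound in {\bf C2} yield
\[
\E\zeta_j^2\le\exp\Bigl(-\frac{d^2}4+C(1+d)+2\Bigl(C+\frac d4\Bigr)^2\Bigr)\le Ce^{-d^2/16}\le Ce^{-|j|^{2a}/C}.
\]
Set $\eta_R=\sum_{|j|\ge R}\zeta_j$. By Minkowski's inequality, uniformly in $v$ and $k$,
\begin{equation}\label{eta}
\E\eta_0^2\le C,\qquad \lim_{R\to\infty}\E\eta_R^2=0.
\end{equation}

{\it Step 3: Truncation.} Let $R>\lambda+1$ be an integer. Write $\rho(Y)=N/\Sigma$ for the ratio defining $\rho$, and $\rho_R(Y)=N_R/\Sigma_R$ for the same ratio computed from the part of $Y$ on $[-R,R]$. We have $\Sigma\ge\Sigma_R\ge e^{Y(0)}=1$. Also $\Sigma\le\sum_j\zeta_j^4\le\eta_0^4<\infty$ a.s. If $j$ is obtained by rounding $s$ towards zero, then
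\[
e^{Y(s)}\le\zeta_je^{3Y(j)/4}\le\zeta_j\max\bigl(1,e^{Y(j)}\bigr).
\]
The last maximum is at most $\Sigma$, and at most $\Sigma_R$ when $|j|\le R$. With \eqref{cut}, this gives
\[
\rho(Y)\le\eta_0,\qquad\rho_R(Y)\le\eta_0,\qquad 0\le N-N_R\le\eta_R\Sigma,\qquad0\le\Sigma-\Sigma_R\le\eta_R\Sigma.
\]
In particular $0<\rho(W)\le\eta_0$ a.s., so $\G(\lambda)=\E\rho(W)\in(0,\infty)$. Moreover,
\[
|\rho(Y)-\rho_R(Y)|=\Bigl|\frac{N-N_R}\Sigma-\rho_R(Y)\,\frac{\Sigma-\Sigma_R}\Sigma\Bigr|\le\eta_R(1+\eta_0).
\]
By \eqref{eta} and the Cauchy--Schwarz inequality, $\E|\rho(Y)-\rho_R(Y)|\le\delta_R$, where $\delta_R\to0$ does not depend on $v$ or $k$.

\smallskip
{\it Step 4: Passage to the limit.} Fix $R$, and call $k$ {\it interior} if $[k-R,k+R]\subset I_v$. Let $v\to\infty$ with an arbitrary choice of interior $k=k(v)$. By \eqref{law}, {\bf C1} and {\bf C3}, the mean and covariance of $Y_{v,k}$ converge uniformly on $[-R,R]$ to those of $W$. The centered processes are tight by {\bf C2} and {\bf G3}. So $Y_{v,k}$ converges in law to $W$ in $C[-R,R]$. The functional $\rho_R$ is jointly continuous in the path and the window length, and $\rho_R(Y_{v,k})$ is bounded in $L^2$. Thus $\E\rho_R(Y_{v,k})\to\E\rho_R(W)$, and Step 3 gives
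\[
\limsup_{v\to\infty}\ \max_{k\text{ interior}}\bigl|\E\rho(Y_{v,k})-\G(\lambda)\bigr|\le2\delta_R.
\]
At most $2R+2$ indices in \eqref{id} are not interior, and for them $\E\rho(Y_{v,k})\le C$. Their weights are negligible. Indeed, $|w_v(k+1)-w_v(k)|\le C\ve_v\to0$ and $|I_v|\to\infty$, so $\max_ke^{w_v(k)}=o(\sum_ke^{w_v(k)})$. Dividing \eqref{id} by $\sum_ke^{w_v(k)}$ and letting $v\to\infty$ and then $R\to\infty$ proves the theorem. \QED

\end{document}
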